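\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Cay}{\mathcal C}
\newcommand{\TT}{\mathbf T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Unconditional stability of the inverse\\[0.2cm] Sturm-Liouville problem on a quantum tree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We consider the recovery of a real potential of class $W_2^{-1}$ on a metric tree with $b$ boundary vertices from $b$ spectra. This problem is known to be Lipschitz stable for a priori bounded potentials. We show that the a priori bound is superfluous everywhere except at one point, the root, where no data are taken. If the spectra lie within $l_2$-distance $R\ge1$ of the free ones, then the Lipschitz constant is at most $e^{CR}$ off the root edge and at most $(C/\eta)^{CR^2}$ at distance $\eta$ from the root. Both bounds are optimal up to the value of $C$. One more eigenvalue gives the bound $e^{CR}$ on the whole tree. No separation of the eigenvalues and no condition on the edge lengths are needed.

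\section{Introduction}

The purpose of this paper is to remove the a priori bound from the stability theorem for the inverse Sturm-Liouville problem on a metric tree.

Uniqueness theorems on trees go back to Belishev \cite{Bel}, Brown and Weikard \cite{BW}, and Yurko \cite{Yur}. Yurko showed that $b$ spectra suffice for a tree with $b$ boundary vertices. Our starting point is the theorem of Bondarenko \cite[Theorem~4.2]{B}, which treats complex potentials $q=\sigma'$, $\sigma\in L_2$, on an arbitrary tree. It states that
\begin{equation}\label{old}
\|\sigma-\tilde\sigma\|_{L_2}\le C(\Omega)\,\delta\qquad\text{if}\quad \|\sigma\|_{L_2},\ \|\tilde\sigma\|_{L_2}\le\Omega,
\end{equation}
where $\delta$ is a distance between the characteristic functions. For equilateral stars and $q\in L_2$, estimates of this type were later proved in terms of eigenvalues by Chitorkin and Bondarenko \cite{CB} and in terms of Weyl functions by Kuznetsova \cite{Kuz}. All these results are conditional, since their hypotheses involve the unknown potentials.

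Unconditional estimates restrict only the spectral data. On an interval, they are due to Savchuk and Shkalikov \cite{SS} and Hryniv \cite{H1}, who assume that the data are bounded and uniformly separated. Bondarenko \cite{BM} obtained such an estimate on a star graph from eigenvalues and norming vectors, under a uniform Riesz basis condition. We know of no unconditional estimate on a general tree.

Here we prove unconditional stability for real potentials on every tree, assuming only that the $b$ spectra are bounded. We find the optimal order of the Lipschitz constant, and we show that stability is lost exactly at the root. For real potentials, our results contain \eqref{old}. For complex ones, bounded characteristic functions do not bound the potential on any edge (Remark~\ref{rem:complex}), so there we do not improve \eqref{old}.

Several of our tools are known: the Miura transform \cite{KPST}, Schur functions of Dirac systems and the nonlinear Plancherel identity \cite{Den,SWG}, and the peeling of a tree \cite{Yur,AK,B}. Stability for Dirac systems was studied in \cite{H2,BG}, and Lemma~\ref{lem:lip} is a version of such results with an explicit constant. The main new ingredient is Lemma~\ref{lem:vertex}. It bounds the potentials on two edges entering the same vertex linearly in terms of their Schur functions, with no smallness assumption.

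Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main} states the results. Section~\ref{sec:schur} passes from the spectra to Schur functions. The a priori bounds are proved in Section~\ref{sec:apriori}, the stability estimates in Section~\ref{sec:stab}, and their sharpness in Section~\ref{sec:sharp}. The Appendix treats the direct problem.

\section{Preliminaries}\label{sec:prelim}

As in \cite{B}, let $G$ be a tree with vertices $v_1,\dots,v_{m+1}$, whose root $v_{m+1}$ is a boundary vertex. The edge $e_j=[0,T_j]$ leads from $v_j$ towards the root, and $e_m$ is the root edge. Let $b$ be the number of boundary vertices, $\partial G'$ the set of those other than the root, and $\TT=\sum T_j$. Vertices of degree two can be erased without changing the problems below, so we assume that there are none. The case $m=1$ is allowed.

For $\sigma=\{\sigma_j\}_1^m\in L_2(G)$, put $y_j^{[1]}=y_j'-\sigma_jy_j$ and consider the equations
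\begin{equation}\label{eqv}
-(y_j^{[1]})'-\sigma_jy_j^{[1]}-\sigma_j^2y_j=\la y_j,\qquad j=\overline{1,m}.
\end{equation}
At each internal vertex $v_p$, the function $y$ is continuous and $y_p^{[1]}(0)=\sum y_k^{[1]}(T_k)$, where the sum is over the edges entering $v_p$. The problem $\mathcal L_0$ has the condition $y=0$ at all boundary vertices. In the problem $\mathcal L_k$, the condition at the boundary vertex $v_k$ is changed to $y^{[1]}=0$. The data are the spectra of $\mathcal L_k$ for $k\in\mathcal I:=\{0\}\cup\{k\colon v_k\in\partial G'\}$. The problem $\mathcal L_{m+1}$ is not among them.

Potentials are real unless stated otherwise. Then the problems are self-adjoint and correspond to the form
$$
\fa[y]=\int_G\bigl(|y'|^2-\sigma\,(|y|^2)'\bigr)
$$
on the continuous functions of $W_2^1(G)$ that satisfy the respective Dirichlet conditions. The Sobolev inequality gives
\begin{equation}\label{form}
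\bigl|\fa[y]-\|y'\|^2\bigr|\le\tfrac12\|y'\|^2+C(1+\|\sigma\|^4)\|y\|^2 .
\end{equation}
Let $\la_{1k}\le\la_{2k}\le\dots$ be the eigenvalues of $\mathcal L_k$, and let $\rho_{nk}=\sqrt{\la_{nk}}\in[0,\infty)\cup i(0,\infty)$. If the form depends analytically on a parameter, then the eigenvalues are absolutely continuous. Almost everywhere, their derivatives equal $\dot\fa[y_n]$ for some orthonormal real eigenfunctions $y_n$ \cite[Ch.~VII]{Kato}.

We use the following conventions.
\begin{itemize}
\item Objects related to a second potential $\tilde\sigma$ carry a tilde, and $\hat\alpha=\alpha-\tilde\alpha$. The superscript $0$ refers to $\sigma=0$. In particular, $\rho_{nk}^0=\pi n/\TT+O(1)$, and $\rho_{nk}^0>0$.
\item Positive constants $C$ and $c$ depend only on $G$, unless stated otherwise.
\item We write $z=\xi+i\tau$ and $F^\#(z)=\overline{F(\bar z)}$. The norm $\|\cdot\|$ of a function is its $L_2$-norm. For functions of $z$ it is taken on $\R$, and $\|\cdot\|_{(\tau)}$ is taken on $\R+i\tau$.
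\item $H^p$ is the Hardy space in the upper half-plane, and $PW(T)$ is the Paley-Wiener space of type $T$. A Schur function is an element of the closed unit ball of $H^\infty$.
\item $\mathcal M$ is the uncentered Hardy-Littlewood maximal operator.
\end{itemize}

Put $b_0=b-1$ and $b_k=b-2$ for $k\ne0$. We recall from \cite[Sections~3 and~5]{B} the following properties of the characteristic functions $\Delta_k$, $k\in\mathcal I$. The zeros of $\Delta_k$, with multiplicities, are the eigenvalues of $\mathcal L_k$. The Weyl function at $v_k\in\partial G'$ is $-\Delta_k/\Delta_0$. Finally,
\begin{equation}\label{char}
\rho^{b_k}(\Delta_k-\Delta_k^0)(\rho^2)\in PW(\TT),\qquad
|\rho^{b_k}\Delta_k^0(\rho^2)|\asymp e^{\TT\Im\rho},\quad\Im\rho\ge1 .
\end{equation}
The last relation is stated in \cite{B} for sectors. It extends to the half-plane because $\rho^{b_k}\Delta_k^0(\rho^2)$ is an exponential polynomial with only real zeros (see \cite[Ch.~VI]{Lev}). Define
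$$
d(\sigma,\tilde\sigma)=\Bigl(\sum_{k\in\mathcal I}\sum_{n\ge1}|\hat\rho_{nk}|^2\Bigr)^{1/2},\qquad
\delta(\sigma,\tilde\sigma)=\sum_{k\in\mathcal I}\|\rho^{b_k}\hat\Delta_k(\rho^2)\|_{L_2(\R)} .
$$
This $\delta$ is the quantity in \eqref{old}.

\section{Main results and proof strategy}\label{sec:main}

For $R\ge1$, let $\mathcal S_R$ be the set of real $\sigma\in L_2(G)$ such that $d(\sigma,0)\le R$. Membership in $\mathcal S_R$ is a condition on the given spectra alone.

\begin{thm}\label{thm:main}
Let $\sigma,\tilde\sigma\in\mathcal S_R$, and put $D=\min\{d(\sigma,\tilde\sigma),\delta(\sigma,\tilde\sigma)\}$.

(i) For every $j<m$,
\begin{equation}\label{main1}
\|\sigma_j\|_{L_2(0,T_j)}\le CR^2,\qquad\|\hat\sigma_j\|_{L_2(0,T_j)}\le e^{CR}D .
\end{equation}

(ii) For $0<\eta<T_m$,
\begin{equation}\label{main2}
\|\hat\sigma_m\|_{L_2(0,T_m-\eta)}\le(2T_m/\eta)^{CR^2}D .
\end{equation}

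(iii) If, in addition, $\la_{1,m+1}\ge-R^2$ and $\tilde\la_{1,m+1}\ge-R^2$, then \eqref{main1} also holds for $j=m$.
\end{thm}

The next proposition, proved in the Appendix, shows that part (iii) contains \eqref{old} for real potentials.

\begin{prop}\label{prop:direct}
For every $\Omega>0$ there is an $R$ such that all real $\sigma$ with $\|\sigma\|\le\Omega$ lie in $\mathcal S_R$ and satisfy $\la_{1,m+1}\ge-R^2$.
\end{prop}

The bounds in (i) and (ii), and the Lipschitz constant in (iii), have optimal order on every tree.

\begin{thm}\label{thm:sharp}
There are $c,R_0>0$ such that the following holds for $R\ge R_0$.

(i) For every $j$, there is $\sigma\in\mathcal S_R$ with $\|\sigma_j\|\ge cR^2$. There are also distinct $\sigma,\tilde\sigma\in\mathcal S_R$ that satisfy the hypothesis of Theorem~\ref{thm:main}(iii) and $\|\hat\sigma_j\|\ge e^{cR}d(\sigma,\tilde\sigma)$.

(ii) For $0<\eta\le T_m/4$, there are distinct $\sigma,\tilde\sigma\in\mathcal S_R$ with
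$$
\|\hat\sigma_m\|_{L_2(0,T_m-\eta)}\ge(2T_m/\eta)^{cR^2}d(\sigma,\tilde\sigma).
$$
Moreover, $\mathcal S_{R_0}$ is unbounded in $L_2(G)$.
\end{thm}

Let us outline the proof of Theorem~\ref{thm:main}. We replace \eqref{eqv} by a Dirac system with a potential $u$ and attach a Schur function $s_j$ to each edge. On the edges starting in $\partial G'$, the distance from $s_j$ to its free counterpart is $O(R)$. Lemma~\ref{lem:vertex} turns this into the bound $\|u_j\|=O(R)$, and Lemma~\ref{lem:peel} carries the estimate for $s_j$ through a vertex. In this way we reach the root edge, which needs the separate Lemma~\ref{lem:root}. Once $u$ is bounded, a second pass through the tree gives the Lipschitz estimates.

\section{Schur functions}\label{sec:schur}

\subsection{Reduction to a Dirac system}

Let $\sigma\in\mathcal S_R$. Then $\la_{1k}\ge-R^2$ for $k\in\mathcal I$. Choose real Lipschitz functions $\phi_k$, $v_k\in\partial G'$, such that $\sum\phi_k^2=1$ and $\phi_k$ vanishes at the other vertices of $\partial G'$. If $y(v_{m+1})=0$, then
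$$
\fa[y]=\sum\fa[\phi_ky]-\sum\|\phi_k'y\|^2\ge-(R^2+C)\|y\|^2 .
$$
Under the hypothesis of Theorem~\ref{thm:main}(iii), a partition indexed by all the boundary vertices gives this bound for all $y$. We fix $\kappa=C_0R$ with $C_0\ge2$ so large that $\kappa^2>R^2+C$.

Let $f$ be the unique minimizer of $\fa[f]+\kappa^2\|f\|^2$ subject to $f(v_{m+1})=1$. It satisfies \eqref{eqv} with $\la=-\kappa^2$, the matching conditions, and $f^{[1]}=0$ on $\partial G'$. Since $|f|$ is also a minimizer, $f\ge0$. At a zero of $f$, nonnegativity and the vertex conditions force all the quasi-derivatives to vanish. So the zero set is open and closed, and hence $f>0$.

Put $u=f'/f\in L_2(G)$ and $h=f^{[1]}/f=u-\sigma$. Then $h'=\kappa^2-u^2$ on each edge, $h=0$ on $\partial G'$, and $h_p(0)=\sum h_k(T_k)$ at internal vertices. Therefore
\begin{equation}\label{miura}
\sigma_j(x)=u_j(x)+\int_{g(x)}(u^2-\kappa^2),
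\end{equation}
where $g(x)$ is the part of $G$ that the point $x\in e_j$ separates from the root. Also, $\kappa^2\TT-\|u\|^2=h_m(T_m)=\fa[f]+\kappa^2\|f\|^2$. As in Ambarzumian's theorem, this gives
\begin{equation}\label{amb}
\|u\|^2\le\kappa^2\TT\qquad\text{if}\quad\fa[y]+\kappa^2\|y\|^2\ge0\ \text{ for all }y .
\end{equation}

For a solution $y$ of \eqref{eqv} with $\la=z^2-\kappa^2$, put $w=(y^{[1]}-hy)/(iz)$ and $y_\pm=y\pm w$. Then $w$ obeys the same matching condition as $y^{[1]}$, and
\begin{equation}\label{dirac}
y_\pm'=\pm izy_\pm+uy_\mp .
\end{equation}
The superscript $\circ$ will refer to this system with $u\equiv0$.

\subsection{One interval}

Consider \eqref{dirac} on $[0,T]$, $T\le\TT$, with a real $u\in L_2$. The matrix taking $(y_+,y_-)(T)$ to $(y_+,y_-)(0)$ has the form
$$
U=\begin{pmatrix}A&B^\#\\B&A^\#\end{pmatrix},\qquad\det U=1 .
$$
Reversing the interval interchanges $y_+$ and $y_-$, preserves $A$, and replaces $B$ by $-B^\#$. We mark the reversed objects by a check. Put $a=e^{iTz}A$ and $\beta=e^{iTz}B$, and let $a_x,\beta_x$ be the same functions for $[0,x]$. They satisfy
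$$
a_x=1-\int_0^xu(x')e^{2izx'}\beta^\#_{x'}\,dx',\qquad\beta_x=-\int_0^xu(x')e^{2izx'}a^\#_{x'}\,dx' .
$$
Hence $a_x=1+\int_0^{2x}\mathsf a_x(t)e^{izt}dt$ and $\beta_x=\int_0^{2x}\mathsf b_x(t)e^{izt}dt$, where
\begin{equation}\label{kern}
\mathsf a_x(t)=-\int_{t/2}^xu(x')\mathsf b_{x'}(2x'-t)\,dx',\quad
\mathsf b_x(t)=-\tfrac12u(\tfrac t2)-\int_{t/2}^xu(x')\mathsf a_{x'}(2x'-t)\,dx' .
\end{equation}
Iteration shows that $\mathsf a_x(t)$ is jointly continuous. Next,
\begin{equation}\label{flux}
(|y_+|^2-|y_-|^2)'=-2\tau(|y_+|^2+|y_-|^2).
\end{equation}
Thus, for $\tau\ge0$, we have $|a|^2-|\beta|^2\ge1$, with equality on $\R$. Gronwall's inequality and the maximum principle give $|a|+|\beta|\le\exp\|u\|_{L_1}$.

If $y_-/y_+$ at $x=T$ equals a Schur function $\omega$ (the \emph{load}), then at $x=0$ it equals the Schur function
$$
s[\omega]=\frac{B+A^\#\omega}{A+B^\#\omega}.
$$
We have
\begin{equation}\label{load}
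s[\omega]-s[\omega']=\frac{\omega-\omega'}{(A+B^\#\omega)(A+B^\#\omega')},\qquad|s[\omega]-s[0]|\le2e^{-2T\tau}.
\end{equation}
In particular, $s[\omega]-s[\omega']\in e^{2iTz}H^\infty$.

The nonlinear Plancherel identity reads $\int_\R\log|a|=\frac\pi2\|u\|^2$ (see \cite{Den,SWG}; it expresses the asymptotics $\log a(i\tau)\sim\|u\|^2/2\tau$). For $j=1,2$, the function $a^{-j}-1+j\log a$ belongs to $H^1$ and so has zero integral. Taking real parts, we get
\begin{equation}\label{planch}
\|1-a^{-j}\|^2+\int_\R(1-|a|^{-2j})=j\pi\|u\|^2 .
\end{equation}
For $j=1$, this bounds the $H^2$-norms of $1-1/a$, $B/A$, and $B^\#/A$ by $\sqrt\pi\|u\|$. Since $A^\#=(1+BB^\#)/A$, it follows that
\begin{equation}\label{Uu}
\bigl\|\min\{1,|U-U^\circ|\}\bigr\|_{(1)}\le C\|u\|,
\end{equation}
where $|\cdot|$ is the matrix norm.

\subsection{The whole tree}

The involution $\Cay(s)=(1-s)/(1+s)$ takes $y_-/y_+$ to the \emph{admittance} $w/y$. Consider the branch of $G$ that is entered through $e_j$, with the Dirichlet conditions at its far ends. Let $s_j$ be the value of $y_-/y_+$ at the entrance. Define $\check s_j$ in the same way for the reversed edge. Thus $s_k=s[\omega_k]$, where $\omega_m=-1$ and
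\begin{equation}\label{rec}
\Cay(\omega_k)=\Cay(s_p)+\sum_{l\ne k}\Cay(\check s_l)
\end{equation}
if $e_k$ and the edges $e_l$ are all the edges entering $v_p$. Likewise, the load of $\check s_p$ has admittance $\sum_l\Cay(\check s_l)$, summed over all the entering edges, and this load is $-1$ if $v_p\in\partial G'$. By induction, these are Schur functions, so the admittances have nonnegative real parts. Since $h=0$ on $\partial G'$,
\begin{equation}\label{weyl}
\Cay(s_k)=-\frac{\Delta_k(z^2-\kappa^2)}{iz\,\Delta_0(z^2-\kappa^2)},\qquad v_k\in\partial G' .
\end{equation}
Put $Z_j=\|s_j-s_j^\circ\|_{(1)}$.

\begin{lem}\label{lem:data}
If $\sigma,\tilde\sigma\in\mathcal S_R$ and $v_k\in\partial G'$, then $Z_k\le CR$ and $\|\hat s_k\|_{(1)}\le e^{CR}D$.
\end{lem}

\begin{proof}
Fix $k\in\mathcal I$ for the moment and omit it from the eigenvalues. Put $z_n=\sqrt{\la_n+\kappa^2}\ge|\rho_n|$. Then $|\hat z_n|=w_n|\hat\rho_n|$, where $w_n=|\rho_n+\tilde\rho_n|/(z_n+\tilde z_n)\le1$. By \eqref{char} and Hadamard's theorem,
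$$
L_k(z):=\log\frac{\Delta_k}{\tilde\Delta_k}(z^2-\kappa^2)=\sum_n\int_{\tilde z_n}^{z_n}\frac{2t\,dt}{t^2-z^2}.
$$
Let $W$ be the supremum of $\sum_{\tilde z_n\in I}w_n^2$ over unit intervals $I$, and let $\mathcal P$ be the Poisson integral at height $1$. For $\phi\in L_2(\R)$, the maximal theorem and Harnack's inequality give
$$
\sum_n\Bigl|\int_{\tilde z_n}^{z_n}\mathcal P\phi\Bigr|\le\sum_nw_n|\hat\rho_n|\,(\mathcal P\mathcal M\phi)(\tilde z_n)\le C\sqrt W\,d\,\|\phi\| .
$$
The kernel $2t/(t^2-(\xi+i)^2)$ maps each $\psi(\xi)\in L_2$ to some $\mathcal P\phi$ with $\|\phi\|\le C\|\psi\|$. For fixed $z=\xi+i$, it is also bounded by $\phi(t)=|t-z|^{-1}+|t+z|^{-1}\le C\mathcal P\phi(t)$. Hence
\begin{equation}\label{Lk}
\|L_k\|_{(1)}+\sup_{\tau=1}|L_k|\le C\sqrt W\,d .
\end{equation}
Since $|\tilde z_n-\rho_n^0|\le R+\kappa$, we have $W\le CR$.

For $\tilde\sigma=0$, we claim that $W\le C$. In this case $w_n\le2\rho_n^0/z_n^0+|\hat\rho_n|/\kappa$, and the second terms contribute at most $C$. Let $\rho_*$ be the largest $\rho_n^0$ with $z_n^0\in[t,t+1]$. The number of such $n$ is at most $C(1+t/\rho_*)$, and $\rho_n^0/z_n^0\le C\rho_*/t\le C$ for each of them. This proves the claim.

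Now let $v_k\in\partial G'$. For admittances $Y,\tilde Y$, we have $|\Cay(Y)-\Cay(\tilde Y)|\le2\min\{1,|Y/\tilde Y-1|\}$. So \eqref{weyl} implies
\begin{equation}\label{two}
|\hat s_k|\le C(|L_0|+|L_k|),\qquad|\hat s_k|\le C\bigl(|\hat\Delta_0/\tilde\Delta_0|+|\hat\Delta_k/\tilde\Delta_k|\bigr).
\end{equation}
The first inequality gives $\|\hat s_k\|_{(1)}\le C\sqrt R\,d$ and $\|s_k-s_k^0\|_{(1)}\le CR$.

For $\tau=1$, let $\rho=\sqrt{z^2-\kappa^2}$ lie in the upper half-plane. Then $\Im\rho\ge1$ and $|\rho-z|\le\min\{\kappa,\kappa^2/|z|\}$. We have $\Cay(s_k^0(z))=\frac\rho z\,\Cay(s_k^\circ(\rho))$, and $\Cay(s_k^\circ)$ is bounded with bounded derivative for $\tau\ge1$. Hence $|s_k^0-s_k^\circ|\le C\min\{1,\kappa^2/|z|\}$. The norm of this function is at most $C\kappa$, so $Z_k\le CR$.

Finally, apply \eqref{Lk} to the pair $(\tilde\sigma,0)$. With \eqref{char}, this gives $|\rho^{b_k}\tilde\Delta_k(\rho^2)|\ge e^{-CR}$ for $\tau=1$, $k\in\mathcal I$. For $F\in PW(\TT)$, Taylor's formula and Bernstein's inequality give $\|F(\rho(\cdot))\|_{(1)}\le e^{\TT(\kappa+1)}\|F\|$. Thus the second inequality in \eqref{two} yields $\|\hat s_k\|_{(1)}\le e^{CR}\delta$.
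\end{proof}

\section{A priori bounds}\label{sec:apriori}

Consider an interval $[0,T]$ and $s=s[\omega]$ with an arbitrary load. Suppose that $s^\circ$ is a Schur function such that
\begin{equation}\label{hyp}
s^\circ-re^{2iTz}\in e^{2i(T+\eta)z}H^\infty,\qquad Z:=\|s-s^\circ\|_{(1)}<\infty,
\end{equation}
where $\eta>0$, $T+\eta\le\TT$, and $r\in(-1,1)$ is a constant determined by $G$. The function $s-s^\circ$ is the Fourier transform of a kernel on $(0,\infty)$, whose product with $e^{-t}$ has norm at most $Z$. Multiply the kernel by a fixed smooth compactly supported function that equals $1$ near $[0,2\TT]$, and call the resulting transform $\nu$. On $\R$, this is a convolution of $s-s^\circ$ with a Schwartz function. So $\nu\in H^2$ and
\begin{equation}\label{nu}
\|\nu\|\le CZ,\qquad|\nu|+|\nu'|\le C\ \text{ on }\R,\qquad s-re^{2iTz}-\nu\in e^{2i(T+\eta)z}H^\infty .
\end{equation}
Put
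$$
E=A+rB^\#,\qquad F=B+rA^\#,\qquad s_r=s[r]=F/E,\qquad\eps=s_r-re^{2iTz}\in H^2 .
$$
Note that $|E|\asymp|A|$ for $\tau\ge0$, and $|E|^2-|F|^2=1-r^2$ on $\R$. Integrals without limits are taken over $\R$.

\begin{lem}\label{lem:basic}
Let $0\le\chi\le1$, and let $1-\chi\in L_1(\R)$ have Fourier transform supported in $[-2\eta,2\eta]$. Then
\begin{equation}\label{basic}
\int\chi|a\eps|^2\le C\int\chi|a\nu|^2+C\int(1-\chi).
\end{equation}
\end{lem}

\begin{proof}
For $|\zeta|<1$, put $\varpi(\zeta)=(1-|\zeta|^2)^{-1}$ and $P(\zeta)=\varpi(\zeta)\bar\zeta$. On $\R$, define
$$
Q=P(s_r)-P(re^{2iT\xi})=\frac{F^\#E-re^{-2iT\xi}}{1-r^2}\in PW(2T).
$$
By \eqref{load} and \eqref{nu}, we have $\eps-\nu\in e^{2iTz}H^2$. Functions of $H^1$ have zero integral, so
$$
\int Q(\eps-\nu)=0,\qquad\int(1-\chi)Q\,(s-re^{2iT\xi}-\nu)=0 .
$$
Combining these identities, we get
$$
\int\chi Q(\eps-\nu)=\int(1-\chi)Q(s-s_r).
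$$
Since $|s|\le1$, we have $\Re P(s_r)(s-s_r)\le\varpi(s_r)(|s_r|-|s_r|^2)\le\frac12$. Hence $\Re Q(s-s_r)\le C$, and
$$
\Re\int\chi Q\eps\le\int\chi|Q\nu|+C\int(1-\chi).
$$
Next, we use the elementary identity
$$
2\Re\,(P(\zeta)-P(\zeta'))(\zeta-\zeta')=(\varpi(\zeta)+\varpi(\zeta'))|\zeta-\zeta'|^2+(\varpi(\zeta)-\varpi(\zeta'))(|\zeta|^2-|\zeta'|^2).
$$
Its last term is nonnegative, and $\varpi(s_r)\asymp|a|^2$. Therefore $\Re Q\eps\ge c|a\eps|^2$. Also, $|Q|\le C|a|^2|\eps|$. The Cauchy-Schwarz inequality now gives \eqref{basic}.
\end{proof}

\begin{lem}\label{lem:root}
If \eqref{hyp} holds with $r=0$, then $\|u\|^2_{L_2(0,T)}\le C(Z^2+Z^4/\eta)$.
\end{lem}

\begin{proof}
On $\R$, we have $|a\eps|=|B|$ and $|a|^2=1+|B|^2$. So \eqref{basic} gives
\begin{equation}\label{basic0}
\int\chi|B|^2\le C_1\int\chi|B\nu|^2+CZ^2+C\int(1-\chi).
\end{equation}
By \eqref{nu}, the set $\mathcal E=\{C_1|\nu|^2>1/4\}$ is covered by at most $CZ^2$ unit intervals. Divide each of them into $L$ equal parts, and let $\xi_1,\dots,\xi_N$ be the left ends of all the parts. Thus $N\le CLZ^2$. Put
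$$
\phi(\xi)=\prod_{j=1}^N\Bigl(1-\operatorname{sinc}^2\frac{\eta(\xi-\xi_j)}{2N}\Bigr),\qquad\chi=\phi^2,
$$
where $\operatorname{sinc}t=t^{-1}\sin t$. This $\chi$ is admissible, and $\int(1-\chi)\le\int\log(1/\chi)=CN^2/\eta$.

The function $g=\phi B\in PW(\TT)$ vanishes at every $\xi_j$. Hence $\int_{\mathcal E}|g|^2\le L^{-2}\|g'\|^2\le(\TT/L)^2\|g\|^2$. If $L$ is a sufficiently large constant, then the first term on the right of \eqref{basic0} is at most $\frac12\|g\|^2$. So $\|g\|^2\le C(Z^2+N^2/\eta)$. Finally,
$$
\pi\|u\|^2=\int\log(1+|B|^2)\le\int\bigl(|g|^2+\log(1/\chi)\bigr)\le C(Z^2+Z^4/\eta).\qedhere
$$
\end{proof}

At a branching vertex, we can reach the very end of the edges, and the bound becomes linear.

\begin{lem}\label{lem:vertex}
If two distinct edges $e_k$ and $e_l$ enter the same vertex, then
$$
\|u_k\|^2+\|u_l\|^2\le C(Z_k^2+Z_l^2).
$$
\end{lem}

\begin{proof}
Let the vertex have degree $n+1\ge3$. Put $r=\Cay(n)\ne0$ and $\eta=\min T_j$. For $u\equiv0$, each of the $n$ terms on the right of \eqref{rec} is $1+O(e^{-2\eta\tau})$ as $\tau\to\infty$. So both edges satisfy \eqref{hyp}, provided that $Z_k$ and $Z_l$ are finite, as we may assume.

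Put $V=\|u_k\|^2+\|u_l\|^2$ and $Z^2=Z_k^2+Z_l^2$. Call a quantity \emph{negligible} if, for every $\epsilon>0$, it is at most $\epsilon V+C_\epsilon Z^2$ with $C_\epsilon$ independent of $u$. It suffices to prove that $V$ is negligible. Steps 1--3 apply to either edge.

\emph{Step 1: growth of $a$.} Let $\Phi=\log|a|\ge0$ on $\R$. For $K\ge1$, put $\mathcal G_K=\{\mathcal M\Phi\le K\}$. Since $\int\Phi\le\pi V/2$, the complement of $\mathcal G_K$ has measure at most $CV/K$. We claim that
\begin{equation}\label{growth}
\Phi(t)\le CK(1+|t-\xi|)^{1/2},\qquad t\in\R,\quad\xi\in\mathcal G_K .
\end{equation}
The function $\log|a|$ is subharmonic in $\mathbb C$. For $\tau>0$, it is the Poisson integral of $\Phi$, and $|a(\bar z)|\le e^{2T\tau}|a(z)|$. We bound $\Phi(t)$ by the mean over the disc of radius $h$ about $t$. For $0<\tau<h$, the mean of $\log|a|$ over $(t-h,t+h)+i\tau$ is at most $C\log|a(t+2ih)|$, by the Poisson formula. Hence
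$$
\Phi(t)\le2Th+C\log|a(t+2ih)|\le2Th+CK(1+|t-\xi|/h).
$$
The choice $h=(1+|t-\xi|)^{1/2}$ proves \eqref{growth}.

\emph{Step 2: $\|\eps\|^2$ is negligible.} By Ingham's theorem \cite{Ing}, there is a function $\psi\ge0$ with $\int\psi=1$ and $\psi(t)\le Ce^{-|t|^{2/3}}$, whose Fourier transform is supported in $[-2\eta,2\eta]$. Take $\chi=\psi*\mathbf 1_{\mathcal G_K}$. Then $\int(1-\chi)\le CV/K$, and $\chi|a|^2\le C_K$ by \eqref{growth}. Since $|a|\ge1$ and $|\eps|\le2$, Lemma~\ref{lem:basic} gives $\|\eps\|^2\le C_KZ^2+CV/K$ for every $K$.

\emph{Step 3: the edge seen from the vertex.} Put $\varrho=\check s[0]=-B^\#/A\in H^2$ and
\begin{equation}\label{Theta}
\Theta=\frac{e^{-iTz}}E=\frac1{a(1-r\varrho)},\qquad\zeta=\frac{F^\#}E=\frac{r-\varrho}{1-r\varrho}.
\end{equation}
Then $|\Theta|\le C$, and $\log\Theta$, $\Theta-1$, $\zeta-r$ belong to $H^2$. On $\R$, we have
$$
|\Theta|^2=\frac{1-|s_r|^2}{1-r^2},\qquad\zeta=\bar s_re^{2iT\xi}\,\frac{\Theta^2}{|\Theta|^2}.
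$$
It follows that
\begin{equation}\label{near}
\bigl||\Theta|^2-1\bigr|+|\zeta-r\Theta^2|\le C|\eps|\quad\text{on }\R .
\end{equation}
So $g=\log|\Theta|$ satisfies $|g|\le C(1+\Phi)|\eps|$ on $\R$. Moreover, $\log\Theta(z)=\frac1{\pi i}\int\frac{g(t)\,dt}{t-z}$.

Fix $\tau>0$. We claim that
\begin{equation}\label{shift}
\|\log\Theta(\cdot+i\tau)-\log\Theta\|_{L_2(\mathcal G_K)}\le C_{K,\tau}\|\eps\| .
\end{equation}
Write $g=g_1+g_2$, where $g_1$ is the restriction of $g$ to the $1$-neighborhood of $\mathcal G_K$. By \eqref{growth}, $\|g_1\|\le CK\|\eps\|$, and the Cauchy integral is $L_2$-bounded on each horizontal line. At a point $\xi\in\mathcal G_K$, the contribution of $g_2$ to the difference is at most
$$
CK\tau\int_{|t-\xi|\ge1}|t-\xi|^{-3/2}|\eps(t)|\,dt,
$$
again by \eqref{growth}. This proves \eqref{shift}. Since $K$ is arbitrary, the set $\{\xi\colon|\Theta(\xi+i\tau)-\Theta(\xi)|>\gamma\}$ has negligible measure for any fixed $\tau,\gamma>0$.

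\emph{Step 4: $\Theta^2$ avoids the point $-1$.} Fix a small $\gamma>0$, define $\tau$ by $e^{-2\eta\tau}=\gamma$, and let $z=\xi+i\tau$. We use Steps 2 and 3, Chebyshev's inequality, and the bound $\|\cdot\|_{(\tau)}\le\|\cdot\|$ on $H^2$. They show that, outside a set of $\xi$ of negligible measure, the four quantities
$$
|\eps(\xi)|,\qquad|\Theta(z)-\Theta(\xi)|,\qquad|\zeta(z)-r\Theta^2(z)|,\qquad e^{2T\tau}(|\nu(z)|+|\eps(z)|)
$$
are at most $\gamma$ for both edges. Take such a $\xi$. Then $|\Theta(z)|\ge1/2$ by \eqref{near}. The constants in the rest of this step do not depend on $\gamma$. For the edge $e_k$, the relations \eqref{load} and \eqref{nu} give
$$
|\omega_k(z)-r|\le Ce^{2T\tau}|\Theta|^{-2}|s-s_r|\le C\bigl(e^{2T\tau}(|\nu|+|\eps|)+e^{-2\eta\tau}\bigr)\le C\gamma .
$$
Thus $\Cay(\omega_k(z))=n+O(\gamma)$.

Suppose that $|\Theta^2(\xi)+1|\le\gamma$ for the edge $e_l$. Then, for this edge, $\zeta(z)=-r+O(\gamma)$. By \eqref{Theta}, $\varrho(z)=2r/(1+r^2)+O(\gamma)$, and by \eqref{load}, $\check s_l(z)=\varrho(z)+O(\gamma)$. Hence
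$$
\Cay(\check s_l(z))=\Bigl(\frac{1-r}{1+r}\Bigr)^2+O(\gamma)=n^2+O(\gamma).
$$
But \eqref{rec} implies $\Re\Cay(\check s_l)\le\Re\Cay(\omega_k)$. Since $n^2>n$, this is a contradiction for a sufficiently small $\gamma=\gamma(G)$, which we now fix. So the set $\{|\Theta^2+1|\le\gamma\}\subset\R$ has negligible measure for $e_l$, and by symmetry also for $e_k$.

\emph{Step 5: conclusion.} Let $\Gamma=\{w\colon|w|=1,\ |w+1|\ge\gamma/2\}$. By \eqref{near} and Step 4, the integral $\int\operatorname{dist}^2(\Theta^2,\Gamma)$ is negligible. Runge's theorem provides a polynomial $p$ such that $\Re(wp(w))\ge1/2$ on the arc $\Gamma$. Put $\Psi(w)=-(w-1)^2p(w)$. On $\Gamma$, we have $\Re\Psi(w)=|w-1|^2\Re(wp(w))\ge\frac12|w-1|^2$.

Let $w$ range over a bounded set, and let $w'$ be a nearest point of $\Gamma$. Then $|w-w'|\le|w-1|$, and $|\Psi(w)-\Psi(w')|\le C|w-w'||w-1|$. Therefore
$$
\Re\Psi(w)\ge\tfrac14|w-1|^2-C\operatorname{dist}^2(w,\Gamma).
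$$
The function $\Psi(\Theta^2)$ belongs to $H^1$ and so has zero integral. Hence $\|\Theta^2-1\|^2$ is negligible.

By \eqref{near} and \eqref{Theta}, the quantities $\|\zeta-r\|^2$, $\|\varrho\|^2$, and $\|1-a^{-2}\|^2$ are then negligible too. On $\R$, we have $1-|a|^{-4}\le2|\varrho|^2$. Thus \eqref{planch} with $j=2$ shows that $V$ is negligible.
\end{proof}

\section{Stability on an edge and transition through a vertex}\label{sec:stab}

\begin{lem}\label{lem:lip}
Let $u$ and $\tilde u$ be real potentials on $[0,T]$, with $L_1$-norms at most $\Lambda$ and $L_2$-norms at most $e^\Lambda$, where $\Lambda\ge1$. Let $s$ and $\tilde s$ be their Schur functions with arbitrary loads. Then
$$
\|\hat u\|+\|\hat U\|_{(1)}\le e^{C\Lambda}\|\hat s\|_{(1)} .
$$
\end{lem}

\begin{proof}
Write $s[0]=\int_0^\infty\mathsf k(t)e^{izt}dt$. By \eqref{planch}, $\|\mathsf k\|\le e^\Lambda$. By \eqref{load}, the kernels of $\hat s$ and $\hat s[0]$ agree on $(0,2T)$. Hence $\epsilon:=\|\hat{\mathsf k}\|_{L_2(0,2T)}\le C\|\hat s\|_{(1)}$.

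Factor $U$ at a point $x$, and let $a_*,\beta_*$ correspond to $[x,T]$. This gives
$$
a_xs[0]-\beta_x=e^{2ixz}\beta_*/a\in e^{2ixz}H^2,\qquad a_x^\#-\beta_x^\#s[0]=a_*/a\in1+H^2 .
$$
Let $K_x$ be the Volterra convolution with $\mathsf k$ in $L_2(0,2x)$. The last two relations become the Marchenko equations
\begin{equation}\label{march}
\mathsf b_x=\mathsf k+K_x\mathsf a_x,\qquad\mathsf a_x=K_x^*\mathsf b_x .
\end{equation}
We have $\|K_x\|^2\le\sup_\R|s[0]|^2\le1-e^{-2\Lambda}$ and $\|\hat K_x\|\le C\epsilon$. Since $\mathsf b_x=(I-K_xK_x^*)^{-1}\mathsf k$, we obtain
$$
\|\mathsf a_x\|+\|\mathsf b_x\|\le e^{C\Lambda},\qquad\|\hat{\mathsf a}_x\|+\|\hat{\mathsf b}_x\|\le e^{C\Lambda}\epsilon
$$
uniformly in $x$. For $x=T$, this is the estimate for $\hat U$.

By \eqref{kern} and \eqref{march}, for almost all $t<2x$,
$$
\mathsf k(t)+\tfrac12u(\tfrac t2)=-(K_x\mathsf a_x)(t)-\int_{t/2}^xu(x')\mathsf a_{x'}(2x'-t)\,dx' .
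$$
The right-hand side is jointly continuous in $t$ and $x$, so we may put $t=2x$. Thus, almost everywhere,
$$
u(x)=-2\mathsf k(2x)-2\int_0^{2x}\mathsf k(2x-t)\mathsf a_x(t)\,dt .
$$
Subtracting the same formula for $\tilde u$, we get $\|\hat u\|\le e^{C\Lambda}\epsilon$.
\end{proof}

Let $g_p$ be the subtree formed by the edges that $v_p$ separates from the root.

\begin{lem}\label{lem:peel}
Let $e_k$ enter an internal vertex $v_p$. Let $u$ and $\tilde u$ be real potentials on $G$ with $\|\tilde u\|_{L_1(g_p)}\le\Lambda$. Then, on the line $\tau=1$,
$$
|\hat s_p|\le Ce^{C\Lambda}\Bigl(|\hat s_k|+\sum_{e_j\subset g_p}\min\{1,|\hat U_j|\}\Bigr).
$$
\end{lem}

\begin{proof}
Let $\operatorname{ch}$ be the chordal metric of diameter $1$ on the Riemann sphere. It is preserved by $\Cay$ and is comparable to the Euclidean metric on the unit disc. For M\"obius maps with matrices $X,\tilde X$ of determinant $1$,
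\begin{equation}\label{chord}
\operatorname{ch}(X\zeta,\tilde X\tilde\zeta)\le|\tilde X|^2\operatorname{ch}(\zeta,\tilde\zeta)+\min\{1,|\tilde X||X-\tilde X|\}.
\end{equation}
By \eqref{rec}, the value $s_p$ is obtained from $s_k$ and the constant $-1$ by a fixed finite sequence of operations. These are $\Cay$, the M\"obius maps of $U_k^{-1}$ and $\check U_j$, and translations by $\pm\Cay(\check s_j)$, where $e_j\subset g_p$.

For the potential $\tilde u$, the matrices have norms at most $Ce^\Lambda$. Integration of \eqref{flux} along $e_j$ gives $1-|\check s_j|^2\ge ce^{-2\Lambda}$ for this potential. So its admittances $\tilde Y=\Cay(\check s_j)$ are at most $Ce^{2\Lambda}$ in modulus. Moreover, $\min\{1,|Y-\tilde Y|\}\le C(1+|\tilde Y|)^2\operatorname{ch}(Y,\tilde Y)$. It remains to apply \eqref{chord} to each operation in turn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
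We use the same $\kappa$ for both potentials. First we prove, by induction towards the root, that
\begin{equation}\label{apriori}
Z_j\le CR\quad(j\le m),\qquad\|u_j\|\le CR\quad(j<m).
\end{equation}
For $v_j\in\partial G'$, the bound on $Z_j$ is given by Lemma~\ref{lem:data}. Let $v_p$ be an internal vertex. Suppose that $Z_j\le CR$ for all the edges of $g_p$. Each of these edges enters its end vertex together with at least one other edge of $g_p$. So $\|u\|_{L_2(g_p)}\le CR$ by Lemma~\ref{lem:vertex}. Now Lemma~\ref{lem:peel}, with the zero potential in the role of $\tilde u$, and \eqref{Uu} give $Z_p\le CR$. This proves \eqref{apriori}. The same bounds hold for the potential $\tilde u$ constructed from $\tilde\sigma$.

Next, we repeat the induction with Lemmas~\ref{lem:data}, \ref{lem:lip}, and~\ref{lem:peel}, taking $\Lambda=CR$. This yields
$$
\|\hat s_j\|_{(1)}\le e^{CR}D\quad(j\le m),\qquad\|\hat u_j\|\le e^{CR}D\quad(j<m).
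$$
Part (i) now follows from \eqref{miura}. Under the hypothesis of (iii), the bound \eqref{amb} gives $\|u_m\|,\|\tilde u_m\|\le CR$. So Lemma~\ref{lem:lip} applies to $e_m$ as well, which proves (iii).

For (ii), note that $s_m^\circ=-e^{2iT_mz}$. Hence \eqref{hyp} holds on $[0,T_m-\eta]$ with $r=0$, and Lemma~\ref{lem:root} gives
$$
\|u_m\|^2_{L_2(0,T_m-\eta)}\le CR^4/\eta .
$$
Apply this bound with $2^i\eta$ in place of $\eta$, and use the Cauchy-Schwarz inequality on the dyadic intervals. We get $\|u_m\|_{L_1(0,T_m-\eta)}\le CR^2\log(2T_m/\eta)$. Lemma~\ref{lem:lip} with $\Lambda=CR^2\log(2T_m/\eta)$, together with \eqref{miura}, yields \eqref{main2}.
\end{proof}

\section{Sharpness}\label{sec:sharp}

The examples use the classical transforms that change finitely many norming constants (see \cite{FY,PT}).

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Fix $j$ and put $T=T_j$. Let $x_0$ be the midpoint of $e_j$. Let $\sigma^h$ equal the constant $h$ on the path from $x_0$ to the root and vanish elsewhere. For the problems $\mathcal L_k$, $k\in\mathcal I$, we then have $\fa[y]=\|y'\|^2+h|y(x_0)|^2$.

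This is a rank one perturbation, so the eigenvalues interlace with the free ones. Let $n\ge2$, or $n\ge1$ if $h>0$. Then $|\rho_n-\rho_n^0|\le C$ and $\rho_n\ge cn$. The corresponding normalized eigenfunctions are piecewise trigonometric and hence uniformly bounded. Differentiation in $h$ gives $|\rho_n-\rho_n^0|\le C\min\{1,|h|/n\}$. For $h\ge1$, we obtain $d(\sigma^h,0)^2\le Ch$, while $\|\sigma_j^h\|\ge ch$. This proves the first claim.

Now take $h=-2\varkappa\coth(\varkappa T/2)$ with $\varkappa$ large. The least eigenvalues of all the problems, including $\mathcal L_{m+1}$, are at least $-C\varkappa^2$. So $d(\sigma^h,0)\le C\varkappa$. The Dirichlet problem on $e_j$ has the eigenvalue $\mu=-\varkappa^2$, with the normalized eigenfunction $g=\mathrm{const}\cdot\sinh(\varkappa\min\{x,T-x\})$. At the ends of the edge, $|g'|\le e^{-c\varkappa}$.

For $0\le t\le1$, put $J=1+t\int_0^xg^2$, and add $-2J'/J$ to $\sigma^h$ on $e_j$. A direct computation shows that $g_t=\sqrt{1+t}\,g/J$ is a normalized Dirichlet eigenfunction for the new potential, with the same eigenvalue. Also, $\partial_t\sigma=-2g_t^2/(1+t)$. Let $y_n$ be the eigenfunctions on the tree, and put $W=g_ty_n'-g_t'y_n$. Then $W'=(\mu-\la_n)g_ty_n$, so
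$$
\tfrac{1+t}2\,\dot\la_n=\int_0^Tg_t^2(y_n^2)'=\int_0^Tg_ty_nW=\tfrac12\bigl(W(0)+W(T)\bigr)\int_0^Tg_ty_n .
$$
By \eqref{form}, $\sup|y_n|\le C(n+\varkappa^2)$. Bessel's inequality now gives $\sum n^{-2}|\dot\la_n|^2\le e^{-c\varkappa}$ for each of the problems, including $\mathcal L_{m+1}$.

Let $\sigma$ and $\tilde\sigma$ correspond to $t=0$ and $t=1$. We have $|\hat\rho_1|\le|\hat\la_1|^{1/2}$ and $|\hat\rho_n|\le C|\hat\la_n|/n$ for $n\ge2$. Hence $d(\sigma,\tilde\sigma)\le e^{-c\varkappa}$, whereas $\int_0^T\hat\sigma_j=2\log2$. It remains to take $\varkappa=cR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Put $T=T_m$ and
$$
\phi_i=\sqrt{2/T}\,\sin(\pi ix/T),\qquad\mu_i=(\pi i/T)^2,\qquad c_i=\phi_i'(0),\qquad i=1,2,\dots
$$
Let $\mathcal G(x)$ be the Gram matrix of $\phi_1,\dots,\phi_N$ on $(0,x)$. For $0<\theta\le1$, let $\sigma^\theta$ vanish off $e_m$, and let
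\begin{equation}\label{GL}
\sigma_m^\theta=-2\frac d{dx}\log\det\bigl(I-(1-\theta^2)\mathcal G(x)\bigr).
\end{equation}
This is the Gelfand-Levitan solution with the Dirichlet eigenvalues $\mu_i$ on $e_m$. Its normalized eigenfunctions $\phi_i^\theta$ have the initial slopes $c_i^\theta=\theta c_i$ for $i\le N$ and $c_i^\theta=c_i$ for $i>N$. The Weyl function of the edge is
\begin{equation}\label{Mtheta}
M^\theta(\la)=-\rho\cot\rho T-(1-\theta^2)\sum_{i\le N}\frac{c_i^2}{\mu_i-\la},\qquad\la=\rho^2 .
\end{equation}

For $y$ vanishing at the root, put $y_*=y(v_m)$ and $\alpha_i=\int_0^Ty_m\phi_i^\theta$. Subtract from $y_m$ the solution for $\la=0$ with the same boundary values. We find that the contribution of $e_m$ to $\fa[y]$ is
$$
-M^\theta(0)|y_*|^2+\sum_i\mu_i|\alpha_i-c_i^\theta y_*/\mu_i|^2 .
$$
In particular, the form is positive definite, and $\fa[y]\ge|y_*|^2/T$. In the coordinates $\alpha_i$, neither its domain nor the norm depends on $\theta$. By \eqref{Mtheta}, it equals the free form plus
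$$
2(1-\theta)\Re\Bigl(\bar y_*\sum_{i\le N}c_i\alpha_i\Bigr).
$$
This perturbation has rank at most two, so $|\rho_n-\rho_n^0|\le C$.

A normalized eigenfunction satisfies $(\mu_i-\la_n)\alpha_i=c_i^\theta y_*$. If $\la_n\ge\mu_{2N}$, then the equation with $\mu_i$ nearest to $\la_n$ gives $|y_*|\le C$. The equations with $i\le N$ then give $|\partial_\theta\la_n|\le CN^3/n^2$. Consequently,
$$
d(\sigma^\theta,0)^2\le C\sum_n\min\{1,(N/n)^6\}\le CN .
$$
Since $\int_0^T\sigma_m^\theta=-4N\log\theta$, the case $N=1$ shows that $\mathcal S_{R_0}$ is unbounded. Next, the inequality $|y_*|^2\le T\la_n$ implies $|\partial_\theta\rho_n|\le C|\sum_{i\le N}c_i\alpha_i|$. By Bessel's inequality,
$$
d(\sigma^\theta,\sigma^{\theta'})\le CN^{3/2}|\theta-\theta'| .
$$

Let $\theta^2$ be the least eigenvalue of $I-\mathcal G(T-\eta)$, which is the Gram matrix on $(T-\eta,T)$. The function $\sin(\pi x/T)\cos^{2N-2}(\pi x/2T)$ lies in the span of $\phi_1,\dots,\phi_N$, and its norm is at least $c/N$. Testing with it, we get
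$$
\theta\le CN\Bigl(\frac{\pi\eta}{2T}\Bigr)^{2N-2}\le CN\Bigl(\frac\eta{2T}\Bigr)^{(2N-2)/3},\qquad\eta\le T/4 .
$$
Take $\sigma=\sigma^\theta$ and $\tilde\sigma=\sigma^{\theta/2}$. At $x=T-\eta$, every eigenvalue of the matrix in \eqref{GL} is nondecreasing in the parameter. For large $N$, the least ones for $\sigma$ and $\tilde\sigma$ have ratio at least $4/3$. Hence $|\int_0^{T-\eta}\hat\sigma_m|\ge2\log(4/3)$, while $d(\sigma,\tilde\sigma)\le(\eta/2T)^{cN}$. It remains to take $N=\lfloor cR^2\rfloor$.
\end{proof}

\begin{rem}\label{rem:complex}
Let $\sigma$ be real and $\delta(\sigma,0)\le R$. By \eqref{char}, $\la_{1k}\ge-CR^4$ for $k\in\mathcal I$. Take $\kappa=CR^2$. The second inequality in \eqref{two}, with $\tilde\sigma=0$, then bounds $Z_k$ in terms of $R$. So our proof again bounds $\sigma$ outside any neighborhood of the root.

This fails for complex potentials. On any one edge, use \eqref{GL} with $N=1$ and $\theta^2=\vartheta\in\mathbb C\setminus(-\infty,0]$. By \eqref{Mtheta}, the Weyl function at one end of the edge is affine in $\vartheta$. By reflection, the one at the other end is affine in $1/\vartheta$. The Dirichlet spectrum of the edge does not change. Hence the transfer matrix of the edge and all the $\Delta_k$ are Laurent polynomials in $\vartheta$. So $\delta(\sigma,0)$ stays bounded as $\vartheta\to-1$, whereas $\int_0^{T/2}\sigma=-2\log\frac{1+\vartheta}2$ is unbounded.
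\end{rem}

\section*{Appendix}

Here we prove Proposition~\ref{prop:direct}. Constants may now depend on $\Omega$. Consider the potentials $t\sigma$, $0\le t\le1$. By \eqref{form}, there is $\kappa=\kappa(\Omega)$ such that $\fa[y]+\kappa^2\|y\|^2\ge\|y\|^2$ for all $y$ and $t$. This gives the bound on $\la_{1,m+1}$. The construction of Section~\ref{sec:schur} applies with this $\kappa$, and $\|u\|\le C$ by \eqref{amb}. Fix $k\in\mathcal I$. By \eqref{form}, $z_n=\sqrt{\la_n+\kappa^2}\asymp n$.

Let $y$ be a real normalized eigenfunction corresponding to $z_n$. Integrating the identity $(y\bar w)'=iz_n(|w|^2-|y|^2)$ over $G$, we get $\|w\|=1$. Then \eqref{dirac} and Gronwall's inequality give
$$
|y_\pm|\le C,\qquad|(e^{\mp iz_nx}y_\pm)'|\le C|u| .
$$
For $z_n\in[\xi,\xi+1]$, the pairs $(e^{-i\xi x}y_+,e^{i\xi x}y_-)$ therefore lie in a compact subset of $L_2$ that does not depend on $\xi$. The eigenfunctions are orthonormal, so each unit interval contains at most $C$ of the points $z_n$.

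We have $\dot\la_n=-2\int_G\sigma yy'$, where $yy'=uy^2+\frac{iz_n}4(y_+^2-y_-^2)$ and $y_-=\bar y_+$. Put $F_{j,x}(z)=\int_x^{T_j}\sigma_j(x')e^{2izx'}dx'$. Integration by parts gives
$$
\frac{|\dot\la_n|}n\le\frac Cn+C\sum_j\Bigl(|F_{j,0}(z_n)|+\int_0^{T_j}|u_j(x)|\,|F_{j,x}(z_n)|\,dx\Bigr).
$$
By the Plancherel-P\'olya inequality, $\sum_n|F_{j,x}(z_n)|^2\le C$ uniformly in $x$. Hence $\sum n^{-2}|\dot\la_n|^2\le C$. Integrating over $t$ and using $|\rho_n-\rho_n^0|\le|\la_n-\la_n^0|/\rho_n^0$, we conclude that $d(\sigma,0)\le C$. \qed

\begin{thebibliography}{99}
\bibitem{AK} Avdonin, S.; Kurasov, P. Inverse problems for quantum trees, Inverse Probl. Imaging 2 (2008), 1--21.
\bibitem{Bel} Belishev, M.I. Boundary spectral inverse problem on a class of graphs (trees) by the BC method, Inverse Problems 20 (2004), 647--672.
\bibitem{BG} Bessonov, R.; Gubkin, P. Direct and inverse spectral continuity for Dirac operators, arXiv:2505.00485.
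\bibitem{B} Bondarenko, N.P. Stability of the inverse Sturm-Liouville problem on a quantum tree, Stud. Appl. Math. 155 (2025), e70162; arXiv:2510.01920.
\bibitem{BM} Bondarenko, N.P. Uniform stability for the matrix inverse Sturm-Liouville problems, arXiv:2506.15300.
\bibitem{BW} Brown, B.M.; Weikard, R. A Borg-Levinson theorem for trees, Proc. R. Soc. A 461 (2005), 3231--3243.
\bibitem{CB} Chitorkin, E.E.; Bondarenko, N.P. Uniform stability of the inverse Sturm-Liouville problem on a star-shaped graph, arXiv:2601.10652.
\bibitem{Den} Denisov, S.A. Continuous analogs of polynomials orthogonal on the unit circle and Krein systems, Int. Math. Res. Surv. (2006), 54517.
\bibitem{FY} Freiling, G.; Yurko, V. Inverse Sturm-Liouville Problems and Their Applications, Nova Science, 2001.
\bibitem{H1} Hryniv, R.O. Analyticity and uniform stability of the inverse singular Sturm-Liouville spectral problem, arXiv:1101.5426.
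\bibitem{H2} Hryniv, R.O. Analyticity and uniform stability in the inverse spectral problem for Dirac operators, arXiv:1102.2942.
\bibitem{Ing} Ingham, A.E. A note on Fourier transforms, J. London Math. Soc. 9 (1934), 29--32.
\bibitem{KPST} Kappeler, T.; Perry, P.; Shubin, M.; Topalov, P. The Miura map on the line, Int. Math. Res. Not. (2005), 3091--3133.
\bibitem{Kato} Kato, T. Perturbation Theory for Linear Operators, Springer, 1976.
\bibitem{Kuz} Kuznetsova, M. Uniform stability of recovering the Sturm-Liouville operator on a star-graph, arXiv:2606.09405.
\bibitem{Lev} Levin, B.Ya. Distribution of Zeros of Entire Functions, AMS, 1980.
\bibitem{PT} P\"oschel, J.; Trubowitz, E. Inverse Spectral Theory, Academic Press, 1987.
\bibitem{SS} Savchuk, A.M.; Shkalikov, A.A. Inverse problems for Sturm-Liouville operators with potentials in Sobolev spaces: uniform stability, Funct. Anal. Appl. 44 (2010), 270--285.
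\bibitem{SWG} Sylvester, J.; Winebrenner, D.; Gylys-Colwell, F. Layer stripping for the Helmholtz equation, SIAM J. Appl. Math. 56 (1996), 736--754.
\bibitem{Yur} Yurko, V. Inverse spectral problems for Sturm-Liouville operators on graphs, Inverse Problems 21 (2005), 1075--1086.
\end{thebibliography}

\end{document}
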